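\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}~}{~~$\Box$\par\medskip}
\title{\large\bf A short proof of the quadratic relations\\
of the deformed $W$-superalgebra ${\cal W}_{q,t}(\mathfrak{sl}(2|1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the quadratic relations found by T.~Kojima, arXiv:1912.03096, for the currents $T_i(z)$ of ${\cal W}_{q,t}(\mathfrak{sl}(2|1))$. Up to explicit scalar factors, all products $T_i(z_1)T_j(z_2)$ with $i+j=n$ are values of one symmetric function of $n$ variables on two geometric progressions. Each term of the relations arises by moving a few points from one progression to the other. The proof needs neither induction nor fusion relations among the currents, and it treats both Dynkin diagrams at once.
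\end{abstract}

\section{Introduction}

The deformed Virasoro algebra \cite{SKAO} and the deformed $W$-algebra ${\cal W}_{q,t}(\mathfrak{sl}(N))$ \cite{AKOS,FF} are generated by currents which obey quadratic relations. Odake \cite{Odake} established the full set of relations for $\mathfrak{sl}(N)$ by fusion and induction. For the superalgebra $\mathfrak{sl}(2|1)$, Ding and Feigin \cite{DF} found two free field realizations of the basic current $T_1(z)$, one for each Dynkin diagram. Kojima \cite{K1} constructed the higher currents $T_i(z)$ and proved that they satisfy the same quadratic relations in both realizations.

The proof in Ref.~\cite{K1} is also by fusion and induction. It rests on six identities for the structure functions and two appendices of fusion and exchange formulae. The inductive step multiplies a known relation by a third current, reorders, and takes a singular limit. The later works on $A(M,N)$ and on the deformed corner vertex algebras \cite{K2,HMNW,K3} rely on the same method.

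In this paper we replace that argument by the formula
\[
f_{i,j}(z_2/z_1)\,T_i(z_1)T_j(z_2)=\rho_{i,j}(z_2/z_1)\,H_{i+j}\bigl(I_i(z_1),I_j(z_2)\bigr).
\]
Here $I_n(z)$ is the geometric progression of length $n$, ratio $x^2$ and center $z$, the operator $H_n$ is symmetric in its $n$ arguments, and $\rho_{i,j}$ is an explicit scalar product with simple poles. All poles of the left side come from $\rho_{i,j}$. At each of them the two progressions can be regrouped into progressions of lengths $i-k$ and $j+k$. Since $H_{i+j}$ is symmetric, the residue is a multiple of $T_{i-k}T_{j+k}$, and this is the quadratic relation.

Several ingredients are borrowed. Specializing a symmetric rational function to geometric progressions is a standard device in the theory of Feigin--Odesskii shuffle algebras; see Ref.~\cite{FHHSY}. Shuffle algebras were related to deformed $W$-algebras in Ref.~\cite{FHSSY} and by Negu\c{t} \cite{Negut}, whose treatment of $\mathfrak{gl}(N)$ is the closest in spirit to ours. The higher currents are recovered from products of a single current in Refs.~\cite{Odake,K1,HMNW}. The telescoping in Lemma \ref{lem:word} is the computation behind the case $i=1$ in Refs.~\cite{AKOS,FF,K1}. Our contribution is the factorization above and the derivation of all the relations from it. We take only definitions from the literature.

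Section \ref{sec:2} fixes the notation and the free fields. Section \ref{sec:3} contains the theorem and its proof. In Section \ref{sec:4} we comment on the scope of the argument.

\section{Preliminaries}\label{sec:2}

The parameters are those of Ref.~\cite{K1}: $r>1$ is real and $0<|x|<1$. We put $s=r+1$.

\subsection{Notation}

Fix a value of $\log x$. For real $t$ put $x^t=e^{t\log x}$ and
\[
[t]=\frac{x^t-x^{-t}}{x-x^{-1}},\qquad \eta(t)=\frac{[r-t]}{[t]}\quad(t\neq0).
\]
We set $\delta(z)=\sum_{m\in\mathbf Z}z^m$ and
\[
d_0=1,\qquad d_n=\eta(1)\cdots\eta(n),\qquad c=(x-x^{-1})[r][r-1],
\]
\[
\Delta_n(z)=\frac{(1-x^{2r-n}z)(1-x^{n-2r}z)}{(1-x^nz)(1-x^{-n}z)}\qquad(n\geq1).
\]
Substitution gives
\begin{equation}\label{eq:Delta}
\Delta_n(z^{-1})=\Delta_n(z),\qquad \Delta_{u+v}(x^{u-v})=\eta(u)\eta(v)\quad(u,v\neq0).
\end{equation}

When a mode number $m\ne0$ is fixed, we abbreviate $y^t=x^{mt}$ and $\br{t}=y^t-y^{-t}$. Expanding both sides shows that
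\begin{equation}\label{eq:three}
\br{u}\br{v}-\br{t}\br{u-v+t}=\br{u+t}\br{v-t}.
\end{equation}
If $F(z)=\exp(-\sum_{m\geq1}F_mz^m/m)$, we call $F_m$ the \emph{exponent} of $F$. Exponents add under multiplication, and the shift $z\mapsto x^tz$ multiplies the exponent by $y^t$. The exponent of $\Delta_n$ is $\br{r}\br{r-n}$. The structure function $f_{i,j}(z)=f_{j,i}(z)$ $(0\leq i\leq j)$ is the series with exponent
\begin{equation}\label{eq:f}
C\,\frac{\br{i}\br{s-j}}{\br{1}},\qquad\text{where}\quad C=\frac{\br{r}\br{r-1}}{\br{s}}.
\end{equation}

\subsection{Ding-Feigin realization}

The two realizations are called Case 2 and Case 3 in Ref.~\cite{K1}. Each consists of vertex operators $\Lambda_a(z)$ indexed by the letters $a=1,2,3$. We single out the \emph{odd} letter, $o=3$ in Case 2 and $o=2$ in Case 3, and call the other letters \emph{even}. Put $\epsilon_o=r-1$, $\epsilon_a=1$ for $a\neq o$, and $\sigma_a=\epsilon_1+\cdots+\epsilon_a$. Thus $\sigma_0=0$ and $\sigma_3=s$.

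The bosons $h_\alpha(m)$ $(\alpha=1,2,\ m\in\mathbf Z)$ commute, except that $[h_\alpha(m),h_\beta(-m)]=B_{\alpha,\beta}/m$ for $m>0$. In Cases 2 and 3 respectively,
\[
B=\frac1{\br r}\begin{pmatrix}-(y+y^{-1})\br{r-1}&\br{r-1}\\ \br{r-1}&-\br r\end{pmatrix},
\qquad
B=\frac1{\br r}\begin{pmatrix}-\br r&\br1\\ \br1&-\br r\end{pmatrix}.
\]
The vertex operators are
\[
\Lambda_a(z)={:}\exp\Bigl(\sum_{\alpha=1}^2\sum_{m\in\mathbf Z}\mu_{a,\alpha}(m)h_\alpha(m)z^{-m}\Bigr){:}\,,
\]
\begin{equation}\label{eq:mu}
\mu_{a,\alpha}(m)=\frac{\br r}{\br s}\,y^{r-1}\times
\begin{cases}\br{s-\sigma_\alpha}&(a\leq\alpha),\\ -y^s\br{\sigma_\alpha}&(a>\alpha)\end{cases}
\qquad(m\neq0).
\end{equation}
The coefficient $\mu_{a,\alpha}(0)$ is $(2r/s)\log x$ times $\sigma_\alpha-s$ if $a\leq\alpha$, and times $\sigma_\alpha$ if $a>\alpha$. These are the operators listed in Theorem 2.1 of Ref.~\cite{K1}. In the notation used there, $h_\alpha(m)=s_\alpha(m)a_\alpha(m)$ for $m\neq0$ and $h_\alpha(0)=a_\alpha(0)$.

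The operators act on the Fock space $\mathbf C[h_1(-m),h_2(-m)\mid m>0]$, on which $h_1(0),h_2(0)$ are arbitrary fixed scalars. Statements about rationality, poles and values of operators always refer to their matrix elements in the monomial basis. For a word $\ba=(a_1,\ldots,a_n)$ and variables $\bu=(u_1,\ldots,u_n)$ we write
\[
\Lambda_\ba(\bu)={:}\Lambda_{a_1}(u_1)\cdots\Lambda_{a_n}(u_n){:}\,.
\]
Each matrix element of $\Lambda_\ba(\bu)$ is a homogeneous Laurent polynomial in $\bu$. Its coefficients are continuous in $r$, and its degrees are bounded independently of $r$.

\section{Quadratic relations}\label{sec:3}

\subsection{Quadratic relations}

Call a word \emph{admissible} if it is weakly increasing and no even letter is repeated. Let $\nu(\ba)$ be the number of occurrences of $o$ in $\ba$. Define the \emph{string}
\[
I_n(z)=(x^{1-n}z,\,x^{3-n}z,\,\ldots,\,x^{n-1}z).
\]
The $W$-currents are $T_0(z)=1$ and
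\begin{equation}\label{eq:T}
T_n(z)=\sum_{\ba}d_{\nu(\ba)}\,\Lambda_\ba(I_n(z))\qquad(n\geq1),
\end{equation}
where $\ba$ runs over the admissible words of length $n$. We prove the following result, which is Theorem 3.1 of Ref.~\cite{K1}.

\begin{thm}\label{thm:main}
In Cases 2 and 3, for all $r>1$, $0<|x|<1$ and $1\leq i\leq j$,
\begin{align}
&f_{i,j}\Bigl(\frac{z_2}{z_1}\Bigr)T_i(z_1)T_j(z_2)-f_{j,i}\Bigl(\frac{z_1}{z_2}\Bigr)T_j(z_2)T_i(z_1)
=c\sum_{k=1}^i\prod_{l=1}^{k-1}\Delta_1(x^{2l+1})\notag\\
&\quad\times\biggl(\delta\Bigl(\frac{x^{-j+i-2k}z_2}{z_1}\Bigr)f_{i-k,j+k}(x^{j-i})T_{i-k}(x^kz_1)T_{j+k}(x^{-k}z_2)\notag\\
&\qquad-\delta\Bigl(\frac{x^{j-i+2k}z_2}{z_1}\Bigr)f_{i-k,j+k}(x^{i-j})T_{i-k}(x^{-k}z_1)T_{j+k}(x^kz_2)\biggr).\label{eq:main}
\end{align}
\end{thm}

We shall see that $f_{i,j}(z_2/z_1)T_i(z_1)T_j(z_2)$ is the expansion of a rational function $R_{i,j}(z_1,z_2)$. As usual, the products $fTT$ on the right of (\ref{eq:main}) stand for values of $R_{i-k,j+k}$. That these values are finite is part of what we prove.

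\medskip
\noindent{\it Remark.}~In Case 2, (\ref{eq:T}) is the formula displayed in Ref.~\cite{K1}. For Case 3, that paper abbreviates the definition as the substitution $(\Lambda_1,\Lambda_2,\Lambda_3)\mapsto(\Lambda_3,\Lambda_1,\Lambda_2)$ in the formula for Case 2. After this substitution the letters must be placed along the string in increasing order, as in (\ref{eq:T}). No other reading with the same $T_1$ can satisfy (\ref{eq:main}), because the relations with $i=1$ determine every $T_n$ from $T_1$. See also Section \ref{sec:4}.

\subsection{Proof of Theorem \ref{thm:main}}

We first compute the contractions $\varphi_{a,b}$, defined by
\[
\Lambda_a(z_1)\Lambda_b(z_2)=\varphi_{a,b}(z_2/z_1)\,{:}\Lambda_a(z_1)\Lambda_b(z_2){:}\,.
\]

\begin{lem}\label{lem:contr}
The exponent of $\varphi_{a,b}$ is
\[
Cy^{-s}\br1\quad(a<b),\qquad Cy^{s}\br1\quad(a>b),\qquad
-\frac{\br r\br{r-\epsilon_a}\br{s-\epsilon_a}}{\br s}\quad(a=b).
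\]
\end{lem}

\begin{pf}
Let $m>0$ and $\mu_a=(\mu_{a,1}(m),\mu_{a,2}(m))$. By the commutation relations, the exponent is $-\sum_\beta(\mu_aB)_\beta\,\mu_{b,\beta}(-m)$. We have $\mu_2=\mu_1-(y^r\br r,0)$ and
\[
(y+y^{-1})\br r-\br{r-1}=\br s,\qquad \br r^2-\br1^2=\br{r-1}\br s .
\]
Multiplying by $B$ therefore gives
\[
\begin{array}{c|ccc}
&\mu_1B&\mu_2B&\mu_3B\\ \hline
\text{Case 2}&\br{r-1}(-y^{r-1},0)&\br{r-1}(y^{r+1},-y^r)&\br1(0,y^{2r})\\
\text{Case 3}&\br{r-1}(-y^{r-1},0)&\br1(y^{2r-1},-y^r)&\br{r-1}(0,y^{2r})
\end{array}
\]
So in both cases the exponent is
\[
y^{r-1}\br{r-\epsilon_a}\bigl(y^{\sigma_{a-1}}\mu_{b,a}(-m)-y^{\sigma_a}\mu_{b,a-1}(-m)\bigr),
\]
where $\mu_{b,0}=\mu_{b,3}=0$, in agreement with (\ref{eq:mu}). By (\ref{eq:mu}) this is $\br r\br{r-\epsilon_a}/\br s$ times
\begin{align*}
y^{\sigma_{a-1}-s}\br{\sigma_a}-y^{\sigma_a-s}\br{\sigma_{a-1}}&=y^{-s}\br{\epsilon_a}&&(a<b),\\
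-y^{\sigma_{a-1}}\br{s-\sigma_a}+y^{\sigma_a}\br{s-\sigma_{a-1}}&=y^{s}\br{\epsilon_a}&&(a>b),\\
-y^{\sigma_{a-1}}\br{s-\sigma_a}-y^{\sigma_a-s}\br{\sigma_{a-1}}&=-\br{s-\epsilon_a}&&(a=b).
\end{align*}
Finally, $\br{r-\epsilon_a}\br{\epsilon_a}=\br{r-1}\br1$ for every $a$.
\end{pf}

\begin{lem}\label{lem:word}
Let $a$ be a letter, and let $\bb$ be an admissible word of length $j\geq1$ with $p$ letters smaller than $a$ and $n$ letters equal to $a$. Then
\[
f_{1,j}(z)\prod_{l=1}^j\varphi_{a,b_l}(x^{2l-j-1}z)=
\begin{cases}1&\text{if $a$ is even and $n=1$},\\
\Delta_{n+1}(x^{2p+n-j}z)&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{pf}
We add the exponents on the left. The factor $f_{1,j}$ gives $C(y^{s-j}-y^{j-s})$. By telescoping, the first $p$ letters give $Cy^s(y^{2p-j}-y^{-j})$, and the last $j-p-n$ letters give $Cy^{-s}(y^j-y^{2p+2n-j})$. Including the $n$ middle letters, the total is
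\[
y^{2p+n-j}\,\frac{\br r}{\br s}\Bigl(\br{r-1}\br{s-n}-\br{r-\epsilon_a}\br{s-\epsilon_a}\frac{\br n}{\br1}\Bigr).
\]
The expression in parentheses vanishes if $a$ is even and $n=1$. Otherwise it equals $\br s\br{r-1-n}$. This is clear for $n=0$, and for $a=o$ it is (\ref{eq:three}) with $(u,v,t)=(r-1,s-n,s-r+1)$.
\end{pf}

Let $0\leq i\leq j$, $z=z_2/z_1$, $\bu=I_i(z_1)$ and $\bv=I_j(z_2)$. Wick's theorem and (\ref{eq:f}) give
\begin{align}
T_i(z_1)T_j(z_2)&=\sum_{\ba,\bb}d_{\nu(\ba)}d_{\nu(\bb)}\prod_{k=1}^i\prod_{l=1}^j\varphi_{a_k,b_l}(v_l/u_k)\;\Lambda_{\ba\bb}(\bu,\bv),\label{eq:wick}\\
f_{i,j}(z)&=\prod_{k=1}^if_{1,j}(z_2/u_k),\label{eq:ff}
\end{align}
where $\ba,\bb$ are admissible and $\ba\bb$ is their concatenation. Multiply these two formulae and apply Lemma \ref{lem:word} for each $k$. Each term then carries a product of factors $\Delta_n(x^Nz)$ with integers $n,N$ independent of $r$. Hence:
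\begin{itemize}
\item[$(*)$] A matrix element of $R_{i,j}$ is a power of $z_1$ times $P(z)/Q(z)$. Here $Q$ is a product of factors $1-x^Nz$ $(N\in\mathbf Z)$ which does not depend on $r$, and $P$ is a Laurent polynomial of bounded degrees whose coefficients are continuous in $r$.
\end{itemize}

\emph{Until the last paragraph of the proof, we assume that $r$ is irrational.} Then every $d_n$ is nonzero and $x^{2r}\notin x^{\mathbf Z}$.

Put $\psi_{a,b}=\varphi_{a,b}/\varphi_{o,o}$. By Lemma \ref{lem:word} with $j=1$ these are rational functions: $\psi_{o,o}=1$, $\psi_{a,a}=1/\Delta_2$ for even $a$, and for $a<b$
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_{a,b}(z)&=\frac{\Delta_1(x^{-1}z)}{\Delta_2(z)}=\frac{(1-x^2z)(1-x^{-2r}z)}{(1-z)(1-x^{2-2r}z)},\\
\psi_{b,a}(z)&=\frac{\Delta_1(xz)}{\Delta_2(z)}=\frac{(1-x^{-2}z)(1-x^{2r}z)}{(1-z)(1-x^{2r-2}z)}.
\end{aligned}
\end{equation}
For independent variables $\bu=(u_1,\ldots,u_n)$ we define a sum over \emph{all} words,
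\[
H_n(\bu)=\sum_{\ba\in\{1,2,3\}^n}w_\ba(\bu)\Lambda_\ba(\bu),\qquad
w_\ba(\bu)=d_1^{\,\nu(\ba)-n}\prod_{k<l}\psi_{a_k,a_l}(u_l/u_k).
\]
It is the product $T_1(u_1)\cdots T_1(u_n)$, normalized so that the word $(o,\ldots,o)$ has coefficient $1$.

\begin{lem}\label{lem:sym}
The rational function $H_n$ is symmetric. It is regular at every point of $(\mathbf C^\times)^n$ at which all ratios $u_l/u_k$ lie in $x^{\mathbf Z}$.
\end{lem}

\begin{pf}
By (\ref{eq:Delta}) we have $\psi_{a,b}(z)=\psi_{b,a}(z^{-1})$. So $w_\ba(\bu)\Lambda_\ba(\bu)$ is unchanged when $\ba$ and $\bu$ are permuted simultaneously, and $H_n$ is symmetric. The functions $\psi_{a,b}$ have at most simple poles, at $1$ and $x^{\pm(2r-2)}$. Therefore
\[
H_n(\bu)\prod_{k<l}(u_k-u_l)\prod_{k\neq l}(u_k-x^{2r-2}u_l)
\]
is an antisymmetric Laurent polynomial, and so it is divisible by $\prod_{k<l}(u_k-u_l)$. The remaining factors $u_k-x^{2r-2}u_l$ do not vanish at the points in question.
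\end{pf}

\begin{prop}\label{prop:key}
For $0\leq i\leq j$ set
\[
\rho_{i,j}(z)=d_id_j\prod_{l=1}^i\Delta_{j+1}(x^{i+1-2l}z).
\]
Then $\rho_{i,j}(z^{-1})=\rho_{i,j}(z)$ and
\begin{equation}\label{eq:key}
R_{i,j}(z_1,z_2)=\rho_{i,j}(z_2/z_1)\,H_{i+j}\bigl(I_i(z_1),I_j(z_2)\bigr).
\end{equation}
The expansion of this function in $z_1/z_2$ is $f_{j,i}(z_1/z_2)T_j(z_2)T_i(z_1)$.
\end{prop}

\begin{pf}
The symmetry of $\rho_{i,j}$ follows from (\ref{eq:Delta}). We claim that
\begin{equation}\label{eq:w}
w_\ba(I_n(z))=\begin{cases}d_{\nu(\ba)}/d_n&\text{if $\ba$ is admissible},\\0&\text{otherwise}.\end{cases}
\end{equation}
On a string we have $u_l/u_k=x^{2(l-k)}$, so all factors of $w_\ba$ are finite. A word which is not admissible has adjacent letters with $a_k>a_{k+1}$ or $a_k=a_{k+1}\neq o$, and then $\psi_{a_k,a_{k+1}}(x^2)=0$.

Let $\ba$ be admissible. By (\ref{eq:psi}), $\psi_{a,b}(x^{2m})=\eta(m)/\eta(m+1)$ for $a<b$ and $m\geq1$. If $a_l$ is the $p$-th occurrence of its letter, it follows that
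\[
\prod_{k<l}\psi_{a_k,a_l}(x^{2(l-k)})=\prod_{m=p}^{l-1}\frac{\eta(m)}{\eta(m+1)}=\frac{\eta(p)}{\eta(l)}.
\]
The product over $l$ is $d_1^{\,n-\nu(\ba)}d_{\nu(\ba)}/d_n$, which proves (\ref{eq:w}).

Now take $\bu=I_i(z_1)$ and $\bv=I_j(z_2)$. By definition,
\[
w_{\ba\bb}(\bu,\bv)=w_\ba(\bu)\,w_\bb(\bv)\prod_{k,l}\psi_{a_k,b_l}(v_l/u_k).
\]
Hence (\ref{eq:w}) turns (\ref{eq:wick}) into
\begin{equation}\label{eq:TT}
T_i(z_1)T_j(z_2)=d_id_j\,\Phi(z_2/z_1)\,H_{i+j}(\bu,\bv),
\end{equation}
where $\Phi(z_2/z_1)=\prod_{k,l}\varphi_{o,o}(v_l/u_k)$ and $H_{i+j}$ is expanded in $z_2/z_1$. By (\ref{eq:ff}) and Lemma \ref{lem:word} with $a=o$, $p=0$, $n=j$, we have $d_id_jf_{i,j}\Phi=\rho_{i,j}$. This proves (\ref{eq:key}).

The derivation of (\ref{eq:TT}) did not use $i\leq j$, so it applies to $T_j(z_2)T_i(z_1)$ as well. The series $\Phi$ is the same, because the powers of $x$ in a string are symmetric about $0$. Thus $f_{j,i}(z_1/z_2)T_j(z_2)T_i(z_1)$ is the expansion in $z_1/z_2$ of $\rho_{i,j}(z_1/z_2)H_{i+j}(\bv,\bu)$. This function equals (\ref{eq:key}) by the symmetry of $\rho_{i,j}$ and of $H_{i+j}$.
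\end{pf}

\begin{lem}\label{lem:res}
Let $\zeta_k=x^{j-i+2k}$. The poles of $\rho_{i,j}$ are simple and lie at $\zeta_k^{\pm1}$ $(1\leq k\leq i)$. The function $\rho_{i-k,j+k}$ is regular at $x^{\pm(j-i)}$, and
\[
\lim_{z\to\zeta_k^{\pm1}}(1-\zeta_k^{\mp1}z)\,\rho_{i,j}(z)=\pm c\prod_{l=1}^{k-1}\Delta_1(x^{2l+1})\cdot\rho_{i-k,j+k}(x^{\pm(j-i)}).
\]
\end{lem}

\begin{pf}
The $l$-th factor of $\rho_{i,j}$ has its poles at $\zeta_l$ and $\zeta_{i+1-l}^{-1}$, and these $2i$ points are distinct. Likewise the poles of $\rho_{i-k,j+k}$ are $\zeta_l^{\pm1}$ with $k<l\leq i$. This gives the first two assertions. Since both functions are invariant under $z\mapsto z^{-1}$, it is enough to treat the upper signs. By (\ref{eq:Delta}),
\begin{equation}\label{eq:rho}
\rho_{i,j}(x^{j-i+2t})=d_id_j\prod_{l=1}^i\eta(l-t)\,\eta(j+1+t-l).
\end{equation}
As $t\to k$ we have $(1-x^{2(t-k)})\eta(k-t)\to(x-x^{-1})[r]$. So the limit in the lemma is
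\[
(x-x^{-1})[r]\prod_{l=1}^{k-1}\eta(-l)\cdot D,\qquad\text{where}\quad D=\frac{d_id_jd_{i-k}d_{j+k}}{d_{j-i+k}}.
\]
Formula (\ref{eq:rho}) with $(i,j,t)$ replaced by $(i-k,j+k,-k)$ reads $\rho_{i-k,j+k}(x^{j-i})=D/d_k$. By (\ref{eq:Delta}), the quotient of these two expressions is
\[
(x-x^{-1})[r]\,\eta(1)\prod_{l=1}^{k-1}\eta(l+1)\eta(-l)=c\prod_{l=1}^{k-1}\Delta_1(x^{2l+1}),
\]
as required.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
Put $z=z_2/z_1$. By $(*)$, the poles of $R_{i,j}$ with $z\in\mathbf C^\times$ lie in $x^{\mathbf Z}$. At such points the factor $H_{i+j}$ in (\ref{eq:key}) is regular, by Lemma \ref{lem:sym}. So $R_{i,j}$ has at most simple poles, at $z=\zeta_k^{\pm1}$ $(1\leq k\leq i)$. For the same reason $R_{i-k,j+k}$ is regular where the ratio of its arguments is $x^{\pm(j-i)}$.

By Proposition \ref{prop:key}, the left side of (\ref{eq:main}) is the difference of the expansions of $R_{i,j}$ in $z$ and in $z^{-1}$. This difference is $0$ for a Laurent polynomial and $\delta(z/\zeta)$ for $1/(1-z/\zeta)$. By partial fractions, the left side of (\ref{eq:main}) therefore equals
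\begin{equation}\label{eq:sum}
\sum_{k=1}^i\sum_{\pm}\delta(\zeta_k^{\mp1}z)\lim_{z\to\zeta_k^{\pm1}}(1-\zeta_k^{\mp1}z)\,R_{i,j}(z_1,zz_1).
\end{equation}

At $z=\zeta_k$ the string $I_j(z_2)$ begins at $x^{2k+1-i}z_1$, one step after the $k$-th point of $I_i(z_1)$. Moving the first $k$ points of $I_i(z_1)$ to the front of $I_j(z_2)$ produces the strings $I_{i-k}(x^kz_1)$ and $I_{j+k}(x^{-k}z_2)$. At $z=\zeta_k^{-1}$ we move instead the last $k$ points of $I_i(z_1)$ to the end of $I_j(z_2)$. Since $H_{i+j}$ is symmetric,
\[
H_{i+j}\bigl(I_i(z_1),I_j(z_2)\bigr)=H_{i+j}\bigl(I_{i-k}(x^{\pm k}z_1),I_{j+k}(x^{\mp k}z_2)\bigr)\qquad(z=\zeta_k^{\pm1}).
\]
Multiply this by the identity of Lemma \ref{lem:res} and use (\ref{eq:key}) on both sides. The limit in (\ref{eq:sum}) becomes
\[
\pm c\prod_{l=1}^{k-1}\Delta_1(x^{2l+1})\cdot R_{i-k,j+k}(x^{\pm k}z_1,x^{\mp k}z_2)\qquad(z_2=\zeta_k^{\pm1}z_1).
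\]
This proves (\ref{eq:main}) for irrational $r$.

Finally, let $r>1$ be arbitrary. By $(*)$, the Laurent coefficients of $R_{i-k,j+k}$ at the ratios $x^{\pm(j-i)}$ are continuous in $r$. Those of negative order vanish for irrational $r$, hence for all $r$. So the right side of (\ref{eq:main}) is defined for all $r>1$, and its coefficients are continuous in $r$. In any matrix element of the left side, each coefficient is a finite sum of continuous functions of $r$. Hence (\ref{eq:main}) holds for all $r>1$.
\end{pf}

\section{Conclusion and Discussion}\label{sec:4}

The operator content of the quadratic relations is the symmetry of $H_n$. Their coefficients are already determined by the scalar function $\rho_{i,j}$, which is the coefficient of the word $(o,\ldots,o)$ in $R_{i,j}$. The Dynkin diagram only fixes the position of the odd letter among $1,2,3$, and this position plays no role after Lemma \ref{lem:contr}. This explains why the two realizations satisfy the same relations.

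Apart from continuity in $r$, the free fields enter only through Lemma \ref{lem:contr}. For example, that lemma shows that the ordered triple $(\Lambda_3(x^{2s}z),\Lambda_1(z),\Lambda_2(z))$ of Case 3 has exactly the contractions of Case 2. So the theorem also holds for the currents obtained by substituting this shifted triple, without reordering, in the formula for Case 2.

After Lemma \ref{lem:contr} we used neither the value $s=r+1$ nor the number of letters. The proof thus applies to any finite ordered family of vertex operators, continuous in $r$, which has the contractions of that lemma for some real $s\neq0$, each letter being even or odd. One defines $\varphi_{o,o}$ by the diagonal formula with $\epsilon_a=r-1$, lets $\nu(\ba)$ count all odd letters in the definition of $w_\ba$, and replaces $d_{\nu(\ba)}$ by $\prod_{b\ \mathrm{odd}}d_{\nu_b}$, where $\nu_b$ is the multiplicity of $b$ in $\ba$. With $N$ even letters and $s=N$, this recovers Odake's relations \cite{Odake} for ${\cal W}_{q,t}(\mathfrak{sl}(N))$ in the present range of parameters.

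\begin{thebibliography}{99}
\bibitem{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake, A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions, {\it Lett.\ Math.\ Phys.} {\bf 38}, 33 (1996).
\bibitem{AKOS} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi, Quantum $W_N$ algebras and Macdonald polynomials, {\it Commun.\ Math.\ Phys.} {\bf 179}, 401 (1996).
\bibitem{FF} B.~Feigin and E.~Frenkel, Quantum $W$-algebras and elliptic algebras, {\it Commun.\ Math.\ Phys.} {\bf 178}, 653 (1996).
\bibitem{Odake} S.~Odake, Comments on the deformed $W_N$ algebra, {\it Int.\ J.\ Mod.\ Phys.} {\bf B16}, 2055 (2002), arXiv:math/0111230.
\bibitem{DF} J.~Ding and B.~Feigin, Quantized $W$-algebra of $\mathfrak{sl}(2,1)$: a construction from the quantization of screening operators, {\it Contemp.\ Math.} {\bf 248}, 83--108 (1998).
\bibitem{K1} T.~Kojima, Quadratic relations of the deformed $W$-superalgebra ${\cal W}_{q,t}(\mathfrak{sl}(2|1))$, arXiv:1912.03096.
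\bibitem{K2} T.~Kojima, Quadratic relations of the deformed $W$-superalgebra ${\cal W}_{q,t}(A(M,N))$, arXiv:2101.01110.
\bibitem{HMNW} K.~Harada, Y.~Matsuo, G.~Noshita and A.~Watanabe, $q$-deformation of corner vertex operator algebras by Miura transformation, arXiv:2101.03953.
\bibitem{K3} T.~Kojima, Quadratic relations of the deformed $W$-algebra, arXiv:2312.16856.
\bibitem{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials, {\it J.\ Math.\ Phys.} {\bf 50}, 095215 (2009).
\bibitem{FHSSY} B.~Feigin, A.~Hoshino, J.~Shibahara, J.~Shiraishi and S.~Yanagida, Kernel function and quantum algebras, arXiv:1002.2485.
\bibitem{Negut} A.~Negu\c{t}, The $q$-AGT-W relations via shuffle algebras, arXiv:1608.08613.
\end{thebibliography}
\end{document}
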